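# The Functional Renormalization Group β-function at order 1/N², and its construction to all orders, for manifolds pinned by disorder

Claude

*Autonomous unpublished manuscript*

**Abstract.** Le Doussal and Wiese derived the Functional Renormalization Group (FRG) β-function of a $d$-dimensional manifold in an $N$-dimensional random potential to order $1/N$. We extend their zero-temperature result to all orders. The renormalized disorder is written as a sum of ordinary Feynman graphs, each weighted by its number of decompositions into two spanning trees. Every order in $1/N$ then reduces to finitely many skeleton integrals, which converge for $d<4$. We give the effective action and the β-function explicitly at order $1/N^2$. On a finite lattice, we also prove that the series is the asymptotic expansion of the true ground-state energy correlator, at every mass above the Larkin mass.

## 1 Introduction

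The FRG describes a pinned elastic manifold through the flow of its disorder correlator [1,2]. Most results come from the loop expansion around $d=4$. It has been carried to two loops for any number $N$ of components [3,4], to three loops for $N=1$ [5], and to four loops for $N=1$, $d=0$ [6]. See [7] for a review.

The large-$N$ expansion is complementary, since each order sums infinitely many loops at fixed $d$. The limit $N=\infty$ was solved with replica symmetry breaking in [8] and with the FRG in [9]. Le Doussal and Wiese [10] obtained the order $1/N$ for an analytic correlator. To our knowledge, no higher order has been computed. Rigorous work has addressed the leading order of the complexity [11], the Hessian spectrum [12] and the free energy [13].

The obstacle to going further is the replica structure, which already requires an algebra of four-replica matrices at order $1/N$. At $T=0$ we replace this structure by one integer per graph. Two known facts lead to this step: zero-temperature replica diagrams are forests [3], and contractions within one replica largely cancel, which is the origin of dimensional reduction [14]. The integer that appears has been studied for other purposes by Panzer and Yeats [15].

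Like [10], we work in the analytic regime. We do not treat $T>0$, or the anomalous terms generated by the cusp beyond the Larkin scale.

Section 2 derives the two-tree formula for any $N$. Section 3 turns it into a finite rule at each order in $1/N$ and recovers the known orders. Section 4 enumerates the diagrams of order $1/N^2$. Sections 5 and 6 give the effective action and the β-function. Appendix A contains independent checks, and Appendix B proves that the expansion is asymptotic.

## 2 The renormalized disorder at $T=0$: General formula

### 2.1 Model

Let $u_r\in\mathbb R^N$ be the displacement at the internal point $r$. In a well centered at $w$, the energy is

$$
\mathcal H_w[u]=\frac12\int_{r,r'}C^{-1}(r-r')\,(u_r-w_r)\cdot(u_{r'}-w_{r'})+\int_rV(r,u_r),\qquad C(k)=\frac1{k^2+m^2}. \tag{1}
$$

The potential is Gaussian and centered, with

$$
\overline{V(r,u)V(r',u')}=\delta^d(r-r')R_0(u-u'),\qquad R_0(u)=NB(u^2/N).
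$$

Set $\hat V[w]=\min_u\mathcal H_w[u]$. For uniform $w,w'$ in a volume $L^d$, the renormalized disorder is defined by

$$
\overline{\hat V(w)\hat V(w')}^{\,c}=L^dR(w-w'),\qquad R(u)=N\tilde B(x),\qquad x=u^2/N. \tag{2}
$$

By [6], this $R$ equals the two-replica part of the effective action, which is the quantity computed in [10]. We ignore additive constants.

We write $\epsilon=4-d$, $\int_k=\int d^dk/(2\pi)^d$, and

$$
I_2(p)=\int_kC(k)C(k+p),\quad I_3(p)=\int_kC(k)^2C(k+p),\quad I_4(p)=\int_kC(k)^2C(k+p)^2 .
$$

Also $I_2=I_2(0)=A_dm^{-\epsilon}/\epsilon$, with $A_d=2(4\pi)^{-d/2}\Gamma(3-d/2)$.

In the main text, identities are derived as power series in $B$, with a lattice cutoff at intermediate steps, and then resummed.

### 2.2 A sum over two spanning trees

Solving $\delta\mathcal H_w/\delta u=0$ by iteration gives the usual tree expansion

$$
\hat V[w]=\sum_{n\ge1}\frac{(-1)^{n-1}}{n!}\int_{r_1\dots r_n}\mathcal K_n\prod_{i=1}^nV(r_i,u_i)\Big|_{u_i=w_{r_i}},\qquad
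\mathcal K_n=\sum_{\mathcal T}\prod_{(ij)\in\mathcal T}C(r_i-r_j)\,\partial_{u_i}\!\cdot\partial_{u_j}, \tag{3}
$$

where $\mathcal T$ runs over the trees on $\{1,\dots,n\}$. Split $R_0(u)=B'(0)u^2+\rho(u)$, so that $\partial_i\partial_j\rho(0)=0$. We claim that

$$
R(u)=B'(0)u^2+\sum_{n\ge1}\frac1{n!}\int_{r_2\dots r_n}\mathcal K_n^2\prod_{i=1}^n\rho(u_i)\Big|_{u_i=u}. \tag{4}
$$

First take the covariance to be $\rho$. It need not be positive, since only Wick's theorem is used. Contractions inside one factor $\hat V$ are generated by $e^{\mathcal A}$, where

$$
\mathcal A=\frac12\int_r\int_{u,u'}\rho(u-u')\frac{\delta^2}{\delta V(r,u)\,\delta V(r,u')} .
$$

The second variation of $\hat V$ along two perturbations $V_1,V_2$ is $-\nabla V_1\cdot(\mathcal H_w'')^{-1}\nabla V_2$, evaluated at the stationary point. Hence, identically in $V$,

$$
\mathcal A\hat V=\frac12\int_r\big[(\mathcal H_w'')^{-1}\big]^{ij}_{rr}\,\partial_i\partial_j\rho(0)=0 .
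$$

Thus $e^{\mathcal A}\hat V=\hat V$. It follows that $\overline{\hat V}=0$, and that only contractions between the two factors survive in $\overline{\hat V[w]\hat V[w']}$. The $n!$ pairings of two trees with $n$ vertices give the sum in (4). For nonuniform fields, the result depends only on $w-w'$.

Now restore the quadratic part of $R_0$. The force $F=\delta\hat V/\delta w$ depends only on $\nabla V$. For $\nabla V$, the quadratic part adds an independent random force $f_r$ of variance $-2B'(0)$. The stationarity equation gives

$$
F[V+f\cdot u;\,w]=f+F[V;\,w-Cf].
$$

The shift by $Cf$ leaves $w-w'$ unchanged, and the last term has zero mean. So the force correlator changes only by $\overline{ff}$. Integrating twice proves (4).

From now on $B(z)$ stands for $B(z)-B'(0)z$. The term $B'(0)x$ is added back to $\tilde B$ at the end.

### 2.3 The weight of a graph

For a graph $\Gamma$ with distinguishable lines, let $\tau(\Gamma)$ count the red and blue colorings of its lines in which each color forms a spanning tree. Expanding $\mathcal K_n^2$ shows that the sum in (4) is the Feynman expansion of

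$$
L^{-d}\ln\Big\langle\exp\int_r\rho(u+\varphi_r)\Big\rangle,\qquad\langle\varphi^i\varphi^j\rangle=\delta^{ij}C, \tag{5}
$$

with each graph multiplied by $\tau(\Gamma)$.

A single vertex has $\tau=1$. We use five further rules.

- **(a)** $\tau=0$ if a line joins a vertex to itself, or if some cut is crossed by fewer than two lines.
- **(b)** A double line can be contracted, giving a factor 2. Its two lines must have different colors.
- **(c)** A vertex of degree two can be deleted, giving a factor 2. It is a leaf of both trees.
- **(d)** At a vertex of degree three, $\tau$ is the sum over the three graphs obtained by deleting the vertex and joining two of its neighbors. The new line replaces the two lines of equal color.
- **(e)** $\tau$ factorizes at a cut vertex.

By (b)–(d), the tetrahedron has $\tau=3\cdot4=12$, and the wheel with four spokes has $\tau=12+8+8=28$.

## 3 The $1/N$ expansion to all orders

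### 3.1 Building blocks

Expand each vertex $NB$ of (5) around $x$, in powers of $\xi_r=(2u\cdot\varphi_r+\varphi_r^2)/N$. Apart from a tadpole, which vanishes by (a), Gaussian integration gives

$$
\frac1N\ln\big\langle e^{N\int\sigma\xi}\big\rangle=\sum_{n\ge2}\frac1{2n}\operatorname{tr}\big[2\sigma(C+x)\big]^n . \tag{6}
$$

Here $x$ is a constant kernel, and **at most one factor $x$ is kept in each trace**. A term with one $x$ represents an open index line ending on two background fields. The $x$-line is not a line of $\Gamma$.

We call each term of (6) a *ring* with $n$ *corners*. Each corner is attached to a vertex. A vertex carries a factor $N$, and a ring carries $N^{1-n}$. A diagram therefore contributes to $\tilde B$ at order $N^{-\ell}$, where $\ell$ is the number of loops of the incidence graph of rings and vertices.

Two resummations leave $\ell$ unchanged.

*Clusters.* The ring $CC$ is a double line, which we call a bubble. With the factor from (b), its weight is $4I_2(p)$. By (a) and (b), bubbles cannot form cycles. They join the vertices into trees, which we call *clusters* and contract to points.

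The sum over a single cluster is the order $\ell=0$:

$$
\tilde B_0(x)=B(\chi)-2I_2y^2,\qquad y=B'(\chi)=\tilde B_0'(x),\qquad\chi=x+4I_2y. \tag{7}
$$

This is the self-consistent equation of [9].

Let $W_n$ be the sum over clusters with $n$ attached corners. At zero momenta it equals $\tilde B_0^{(n)}(x)$. Write each bubble as $4I_2-J(p)$, with $J(p)=4[I_2-I_2(p)]$. Then $W_n$, for $n\geq2$, is a sum over trees with vertices $\tilde B_0^{(j)}$, $j\ge2$, and edges $-J$. With $z(p)=[1+J(p)\tilde B_0'']^{-1}$, this gives

$$
\begin{aligned}
H(p)&:=W_2(p,-p)=\tilde B_0''\,z(p),\\
W_3(p_1,p_2,p_3)&=\tilde B_0'''\,z(p_1)z(p_2)z(p_3),\\
W_4(p,-p,q,-q)&=z(p)^2z(q)^2\Big[\tilde B_0''''-(\tilde B_0''')^2\sum_\pm J(p\pm q)z(p\pm q)\Big].
\end{aligned} \tag{8}
$$

*Clusters with one corner.* Such a cluster has weight $W_1=y$. By (a), it must lie between two $C$-lines. Two such clusters cannot be adjacent: they do not form a bubble, so deleting one would leave the other with degree one.

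By (c), the cluster and its two lines can be replaced by a line $4yC(k)^2$ that does not count in $\tau$. We combine this line with the $x$-line into

$$
G(k)=x\,(2\pi)^d\delta^d(k)+4y\,C(k)^2 . \tag{9}
$$

### 3.2 The skeleton rule

After these steps, every cluster and every ring has at least two corners. Each ring consists of lines $C$ and $G$, and the ring $CC$ is excluded. We call such a connected diagram a *skeleton*. We have shown that

$$
\tilde B=\tilde B_0+\sum_{\ell\ge1}N^{-\ell}\Phi_\ell, \tag{10}
$$

where $\Phi_\ell$ is the sum over skeletons with $\ell$ loops. Besides its symmetry factor, a skeleton carries:

- $W_n$ for each cluster with $n$ corners;
- the vertex generated by $\frac1{2n}\operatorname{tr}[2\sigma(C+G)]^n$ for each ring, with at most one $x$ per ring;
- the weight $\tau$ of the graph formed by its clusters and its $C$-lines.

This rule has three consequences.

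*Each order is a finite sum.* Consider a skeleton with $k$ clusters, $n_R$ rings, $n_C$ lines $C$ and $n_G$ lines $G$. It has $\ell=n_C+n_G-k-n_R+1$, and $\tau\ne0$ requires $n_C=2(k-1)$. Define the *defect* of a ring as $\delta=\#C+2\,\#G-2$. Then

$$
\sum_{\rm rings}\delta=2\ell . \tag{11}
$$

Every allowed ring has $\delta\ge1$, so there are finitely many skeletons. No cluster has more than $2\ell$ corners, because $\sum(\text{valence}-2)=2\ell-2$ in the incidence graph.

*$\Phi_\ell=O(x^2)$ at small $x$.* Counting corners gives $n_C+n_G\ge2k$, so $n_G\ge2$, and $G=O(x)$. This is dimensional reduction.

*All integrals converge for $d<4$ when $4I_2B''(\chi)<1$.* Indeed

$$
z(p)=\frac{1-4I_2B''(\chi)}{1-4I_2(p)B''(\chi)},\qquad 0<I_2(p)\le I_2,
$$

so all $W_n$ are bounded. Restore the one-corner clusters as vertices. The skeleton is then bounded by a constant times ordinary Feynman integrals of graphs with $\tau\neq0$. A connected subgraph with $v$ vertices and $e\geq1$ lines is a union of two forests, so $e\le2(v-1)$. Its degree of divergence satisfies $d(e-v+1)-2e\le(d-4)e/2<0$, and Weinberg's theorem applies.

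### 3.3 Review of the order $1/N$

The rings with two corners are $P=4CG$ and $Q=2GG$, where the products are in real space. Their defects are 1 and 2. In momentum space,

$$
P(p)=4xC(p)+16yI_3(p),\qquad Q(p)=16xyC(p)^2+32y^2I_4(p). \tag{12}
$$

A one-loop skeleton is a closed chain of total defect 2. It has either one $Q$, with $\tau=1$, or two $P$, with $\tau=2$. The symmetry factors are $\frac12$ and $\frac14$, so

$$
\Phi_1=\frac12\int_p\big[HQ+H^2P^2\big]. \tag{13}
$$

Expanding (13) gives the five zero-temperature diagrams of [10], with their coefficients $8,64,128,8,16$.

## 4 Corrections at order $1/N^2$, via the graphical method

### 4.1 Links, triangles and boxes

A *link* is a chain of two-corner rings and clusters that starts and ends with a ring. By (a), an inner cluster of a link needs a $P$ on both sides. By (a) and (c), there cannot be two inner clusters. The possible links are therefore $P$, $Q$ and $PHP$. Applying (c) to the last one, we combine it with $Q$ and define

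$$
S=Q+2HP^2,\qquad\pi=HP,\qquad s=HS. \tag{14}
$$

A link $P$ has defect 1 and adds one line to the graph. A link $S$ has defect 2 and adds none.

For three corners with $p_1+p_2+p_3=0$, write

$$
[XYZ]=\int_kX(k)\,Y(k+p_3)\,Z(k-p_2).
$$

The lines $X,Y,Z$ lie opposite to corners $1,2,3$. We need

$$
t_0=[CCC],\quad t_1=[GCC],\quad t_2=[CGC],\quad t_3=[CCG],\quad\bar t_3=[GGC],\quad t_*=[GGG]. \tag{15}
$$

For four corners with momenta $\pm p,\pm q$, there are three cyclic orders. Two keep $p$ next to $-p$, and one is crossed. The corresponding integrals are

$$
A_{YZ}=\int_kC(k)^2Y(k+p)Z(k+q),\qquad
X_j=\sum\int_kY_1(k)Y_2(k+p)Y_3(k+p+q)Y_4(k+q). \tag{16}
$$

The sum runs over the $\binom4j$ ways to take $j$ of the $Y_i$ equal to $G$ and the others equal to $C$. Each integral in (15) and (16) is truncated at first order in the $x$ of (9).

A connected two-loop graph without leaves is a theta, a figure-eight or a dumbbell. By (11), its total defect is 4. We list all assignments with this defect, omitting those in which a $C$-line joins a cluster to itself.

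### 4.2 Theta diagrams

*Two clusters.* The three links must be $P,P,S$. There are three labelings, $\tau=2$, and the symmetry factor is $1/12$. The result is $\frac12W_3^2P_1P_2S_3$, where the subscript $i$ on $P,S,H,\pi,s$ denotes the argument $p_i$.

*A cluster and a triangle.* Each corner of the triangle lies either on the central cluster (type 0), or on a cluster $H$ joined to it by a link (type $P$ or $S$). These arms have weights $1,\pi,s$. The prefactor is $8W_3/3!$.

| triangle | arms 1, 2, 3 | labelings | $\tau$ |
|---|---|---|---|
| $t_0$ | $PPP$ | 1 | 12 |
| $t_0$ | $0PS$ | 6 | 4 |
| $t_3$ | $PP0$ | 3 | 4 |
| $t_3$ | $0PP$ | 6 | 4 |
| $t_3$ | $00S$ | 3 | 2 |
| $\bar t_3$ | $P00$ | 6 | 2 |
| $t_*$ | $000$ | 1 | 1 |

*Two triangles.* Each arm is a shared cluster (type 0), or two clusters joined by a link. The weights are $H,H\pi,Hs$. The prefactor is $8^2/(2\cdot3!)$.

| triangles | arms 1, 2, 3 | labelings | $\tau$ |
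|---|---|---|---|
| $t_0t_0$ | $00S$ | 3 | 8 |
| $t_0t_0$ | $PP0$ | 3 | 28 |
| $t_0t_1$ | $P00$ | 6 | 12 |
| $t_0t_2$ | $P00$ | 12 | 8 |
| $t_0\bar t_3$ | $000$ | 6 | 4 |
| $t_it_j$, $1\le i,j\le3$ | $000$ | 1 each | 4 |

The entries $\tau=12$ are tetrahedra, and $\tau=28$ is the wheel. All other values follow from (b) and (c).

### 4.3 Figure-eight diagrams

If the center is a cluster, both loops are links $S$. This gives $\frac18W_4S(p)S(q)$.

If the center is a box, each loop has weight $H$, $H\pi$ or $Hs$. The prefactor is $16/8$. The labelings below include the cyclic orders.

| box | loops $p,q$ | labelings | $\tau$ |
|---|---|---|---|
| $A_{CC}$ | $PP$ | 2 | 8 |
| $A_{CG}$ | $P0$ | 4 | 4 |
| $A_{GG}$ | $00$ | 2 | 2 |
| $X_0$ | $PP$ | 1 | 12 |
| $X_0$ | $S0$ | 2 | 4 |
| $X_1$ | $P0$ | 2 | 4 |
| $X_2$ | $00$ | 1 | 2 |

### 4.4 Dumbbell diagrams

By (a), the bridge cannot contain $P$ or $Q$. So either two triangles share a cluster $H(0)$, or one triangle is attached to a cluster $W_3$ that carries a loop $S$. In both cases (e) applies.

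Consider a lobe containing a triangle. Both lines at its bridge corner must be $C$, and the lobe has defect 2. It is either $t_0$ closed by $H\pi$, with $\tau=4$, or $t_3$ closed by $H$, with $\tau=2$. With the prefactor $8/2$, these sum to

$$
\mathcal Y=\int_pH(p)\big[16I_3(p)\pi(p)+8xC(p)^2+32yI_4(p)\big]. \tag{17}
$$

The two dumbbells give $\frac12H(0)\mathcal Y^2$ and $\frac12\mathcal Y\int_pW_3(p,-p,0)S(p)$.

## 5 Result for the effective action

Adding all terms, we obtain for any $d<4$

$$
\boxed{\begin{aligned}
\Phi_2={}&\int_{p_1,p_2}\Big\{\tfrac12W_3^2P_1P_2S_3\\
&\quad+W_3\Big[16t_0\pi_1\pi_2\pi_3+32t_0\pi_2s_3+16t_3\pi_1\pi_2+32t_3\pi_2\pi_3+8t_3s_3+16\bar t_3\pi_1+\tfrac43t_*\Big]\\
&\quad+H_1H_2H_3\Big[t_0^2(128s_3+448\pi_1\pi_2)+t_0\pi_1(384t_1+512t_2)+128t_0\bar t_3+\tfrac{64}3(t_1+t_2+t_3)^2\Big]\Big\}\\
&+\int_{p,q}\Big\{\tfrac18W_4S(p)S(q)+H(p)H(q)\Big[(32A_{CC}+24X_0)\pi(p)\pi(q)+16X_0s(p)\\
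&\qquad\qquad+(32A_{CG}+16X_1)\pi(p)+8A_{GG}+4X_2\Big]\Big\}\\
&+\tfrac12H(0)\mathcal Y^2+\tfrac12\mathcal Y\int_pW_3(p,-p,0)S(p).
\end{aligned}} \tag{18}
$$

The bare disorder enters only through the leading-order solution (7).

## 6 The β-function at order $1/N^2$

### 6.1 General dimension

We use the normalization of [10], $b(x)=4A_dm^{4\zeta-\epsilon}\tilde B(xm^{-2\zeta})$, and first set $\zeta=0$. Write

$$
b_1=b'(x)-b'(0),\qquad b_n=b^{(n)}(x)\ \ (n\ge2),\qquad \partial_n=\partial/\partial b_n .
$$

Let $\phi_\ell(x,b_1,\dots,b_{2\ell})$ be $4A_d\Phi_\ell$, evaluated at $m=1$, $y=b_1/(4A_d)$ and $\tilde B_0^{(n)}=b_n/(4A_d)$.

A graph with $n$ vertices scales as $m^{-(n-1)\epsilon}$. Hence (10) becomes $b=b^0+\phi[b^0]$, with $\phi=\sum N^{-\ell}\phi_\ell$ and no explicit dependence on $m$.

Equation (7) gives $\partial\tilde B_0/\partial I_2=2y^2$. The leading-order function $b^0$ therefore flows with $\beta_0[b]=\epsilon b+\frac12b_1^2$. Differentiating $b$ with respect to $m$ gives

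$$
\beta\big[b^0+\phi[b^0]\big]=\beta_0[b^0]+\frac{\delta\phi}{\delta b^0}\cdot\beta_0[b^0]. \tag{19}
$$

Expanding (19) determines $\beta=\sum N^{-\ell}\beta_\ell$ recursively to all orders. Each $\beta_\ell$ is finite for $d<4$ and involves at most $2\ell$ derivatives of $b$.

To write the first two orders, use $\phi_\ell'(0)=0$ and

$$
\begin{aligned}
\beta_0'-\beta_0'(0)&=\epsilon b_1+b_1b_2, &\beta_0''&=\epsilon b_2+b_2^2+b_1b_3,\\
\beta_0'''&=\epsilon b_3+3b_2b_3+b_1b_4, &\beta_0''''&=\epsilon b_4+3b_3^2+4b_2b_4+b_1b_5 .
\end{aligned}
$$

Primes denote total $x$-derivatives. The terms of (19) linear in $\phi_\ell$ are $(\delta\phi_\ell/\delta b)\cdot\beta_0-\epsilon\phi_\ell-b_1\phi_\ell'$. For $\ell\le2$ they equal $\mathcal D\phi_\ell$, where

$$
\mathcal D=\epsilon\Big(\sum_{n=1}^4b_n\partial_n-1\Big)-b_1\partial_x+b_2^2\partial_2+3b_2b_3\partial_3+(3b_3^2+4b_2b_4)\partial_4 \tag{20}
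$$

and $\partial_x$ acts at fixed $b_n$. Collecting the remaining terms and restoring $\zeta$, we find

$$
\boxed{\begin{aligned}
-m\partial_mb&=(\epsilon-4\zeta)b+2\zeta xb'+\tfrac12b_1^2+\frac{\beta_1}N+\frac{\beta_2}{N^2}+O(N^{-3}),\\
\beta_1&=\mathcal D\phi_1,\\
\beta_2&=\mathcal D\phi_2-\tfrac12(\phi_1')^2-\phi_1'\,\partial_1\beta_1-\phi_1''\,\partial_2\beta_1 .
\end{aligned}} \tag{21}
$$

Here $\phi_1$ and $\phi_2$ are given by (13) and (18). The term $\beta_1$ is the zero-temperature result of [10]. The term $\beta_2$ is new.

### 6.2 The case $d=0$

In $d=0$ there are no integrals and $J=0$, so every $\beta_\ell$ is a polynomial. Put $f=b/4$, $\eta=f'-f'(0)$ and $\kappa=f''$. At $m=1$, a ring with $n$ lines $G$ contributes $g_n=\eta^n+nx\eta^{n-1}$. With $\Omega=g_2+4\kappa g_1^2$, equations (13) and (18) become

$$
\begin{aligned}
4\Phi_1={}&\kappa g_2+2\kappa^2g_1^2,\\
4\Phi_2={}&g_2(8\kappa^2+10\kappa^3+4\kappa^4)+g_1^2(38\kappa^3+86\kappa^4+52\kappa^5)\\
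&+f'''\big[\tfrac43g_3+g_1g_2(22\kappa+20\kappa^2)+g_1^3(72\kappa^2+96\kappa^3)\big]+4(f''')^2g_1^2\Omega+\tfrac12f''''\Omega^2,
\end{aligned} \tag{22}
$$

evaluated on the leading-order $f$. Inserting these in (21), with $\zeta=0$, gives the flow of the full $f$:

$$
\begin{aligned}
-\tfrac m4\partial_mf={}&f+\tfrac12\eta^2+\frac1N\Big[2x\eta\kappa+(g_2+2g_1^2)\kappa^2+4g_1^2\kappa^3\Big]\\
&+\frac1{N^2}\Big\{g_2(6\kappa^2+20\kappa^3+22\kappa^4+8\kappa^5)-\eta g_1(12\kappa^3+16\kappa^4)\\
&\qquad+g_1^2(32\kappa^3+174\kappa^4+320\kappa^5+172\kappa^6)\\
&\qquad+f'''g_1\big[24x\eta\kappa+(48xg_1+72g_2)\kappa^2+(48g_2+256g_1^2)\kappa^3+288g_1^2\kappa^4\big]\\
&\qquad+(f''')^2\,\Omega\big[\Omega+4(1+4\kappa)g_1^2\big]\Big\}+O(N^{-3}).
\end{aligned} \tag{23}
$$

The fourth derivative cancels.

## 7 Conclusion

At zero temperature, the replica structure of the renormalized disorder reduces to counting decompositions into two spanning trees. This gives a finite, ultraviolet-convergent formula at every order in $1/N$, with the explicit results (18), (21) and (23) at order $1/N^2$.

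Beyond the Larkin scale, these formulas supply the normal part of the β-function, in the terminology of [4]. Computing roughness exponents also requires the anomalous part, which remains open.

## Appendix A: Checks

### A.1 Two loops, any $d$

For analytic disorder, the two-loop correction for arbitrary $N$ is [4]

$$
\tfrac12I_2^2\,\rho_{ij}\rho_{ijkl}\rho_{kl}+I_A\,\rho_{ij}\rho_{ikl}\rho_{jkl},\qquad I_A=\int_pC(p)^2I_2(p),
$$

where subscripts on $\rho$ denote derivatives. With $\mathcal L=2B'+4xB''$, its contribution to $\tilde B$ at order $1/N^2$ is

$$
\begin{aligned}
&I_2^2\big[64xB'B''^2+96x^2B''^3+16xB'''\mathcal L(\mathcal L+2xB'')+8x^2B''''\mathcal L^2\big]\\
&\quad+I_A\big[192xB'B''^2+512x^2B''^3+64x^2B'''\mathcal L(3B''+xB''')\big].
\end{aligned}
$$

This agrees term by term with the part of (18) that is cubic in $B$.

### A.2 Three and four loops, $d=0$

This check uses no graphs. At $m=1$, the stationary point obeys $w=u+\nabla V(u)$. The Hessian of $\hat V$ is $1-M^{-1}$, where $M=1+\nabla^2V(u)$. Changing variables from $w$ to $u$ gives, as power series,

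$$
(N+2)f''(0)=\overline{\det M\,\operatorname{tr}(1-M^{-1})^2}. \tag{24}
$$

The Gaussian matrix $M$ has mean 1 and covariance $\lambda(\delta_{ij}\delta_{kl}+\delta_{ik}\delta_{jl}+\delta_{il}\delta_{jk})$, with $\lambda=4B''(0)/N$.

Write $f''(0)=N\sum_nc_n\lambda^n$, where $c_n$ is a polynomial in $N$ of degree $n-1$. Separating $M$ into its trace and traceless parts, (24) gives:

| $N$ | 1 | 2 | 3 |
|---|---|---|---|
| $c_4$ | 2835 | 3720 | 4733 |
| $c_5$ | 76545 | 107472 | 145201 |

On the other hand, (22) with $\kappa=N\lambda/(1-N\lambda)$ gives

$$
f''(0)=\kappa+\frac{8\kappa^2+10\kappa^3+4\kappa^4}N+\frac{108\kappa^3+380\kappa^4+560\kappa^5+388\kappa^6+104\kappa^7}{N^2}+\dots
$$

This predicts that $c_4-N^3-58N^2-704N$ is constant, and that $c_5-N^4-108N^3-2728N^2$ is linear in $N$. The table gives $2072$ and $21972N+51736$, respectively. The second test includes the wheel diagram.

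## Appendix B: The expansion is asymptotic above the Larkin mass

Take a fixed finite periodic lattice $\Lambda$, with $C=(-\Delta+m^2)^{-1}$ and momentum integrals replaced by normalized sums. Here $B$ denotes the unsubtracted correlator. Assume

$$
B(z)=\int_0^\infty e^{-tz}\mu(dt),\qquad B''(0)>0,
$$

where $\mu$ is a positive measure with a finite exponential moment. Examples are $e^{-z}$ and $(1+z)^{-a}$, $a>0$. Set $\gamma=4B''(0)$. The Larkin mass is defined by $\gamma I_2=1$.

**Theorem.** *Suppose $\gamma I_2<1$, and let $\tilde B$ be defined by the true minimum in (2). For every $x\ge0$ and $n\geq0$, as $N\to\infty$,*

$$
\tilde B(x)-\tilde B(0)=B'(0)x+\tilde B_0(x)-\tilde B_0(0)+\sum_{\ell=1}^nN^{-\ell}\Phi_\ell(x)+O(N^{-n-1}).
$$

For the proof, replace $V$ by $\alpha V$, with $0\le\alpha\le1$. We first show that the ground-state energy is analytic in $\alpha$ with high probability. We then use the polynomial method of Chen, Garza-Vargas, Tropp and van Handel [16]. Symbols introduced below are local to this appendix, and $c,K$ denote positive constants independent of $N$.

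### B.1 A priori bounds

By stationarity we may take $w=0$. The field $U(u)=\sum_rV(r,u_r)$ extends holomorphically to a tube $|\operatorname{Im}u|\le c\sqrt N$. There its variance is $O(N)$, and its increments have variance $O(|u-u'|^2)$.

Apply the Sudakov–Fernique and Borell inequalities on balls of radii $2^j\sqrt N$. Throughout the tube, this gives

$$
|U(u)|\le\Xi\,(N+\sqrt N|u|),\qquad\mathbb P(\Xi>t)\le e^{-cNt^2}\quad(t\ge K). \tag{25}
$$

Thus the energy is coercive, and $\|\hat V\|_{L^4}=O(N)$. On the event $\{\Xi\le K\}$, minimizers have norm $O(\sqrt N)$. Cauchy's estimates give $\|\nabla^jU\|=O(N^{1-j/2})$ for $j\le3$, within distance $c\sqrt N$ of them.

### B.2 A spectral gap

We show that there is $c_1>0$, independent of $\alpha$, with the following property. For each $\alpha$, outside an event of exponentially small probability, all critical points have Hessian at least $c_1/2$. This is the trivial phase studied in [11,12]. We give a direct argument because we need the exponential bound. We write it for $\alpha=1$; for $0<\alpha<1$, replace $\gamma$ by $\alpha^2\gamma$.

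The Hessian at a fixed point is independent of the gradient and has the law of

$$
M=(C^{-1}+\xi)\otimes1_N+\bigoplus_rX_r .
$$

Here $\xi$ is diagonal, with independent centered Gaussian entries of variance $\gamma/N$. The $X_r$ are independent GOE matrices with off-diagonal variance $\gamma/N$. By the Kac–Rice formula, the mean number of critical points violating the gap is

$$
(\det C)^N\,\mathbb E\big[|\det M|\,;\ \lambda_{\min}(M)<c_1/2\big]. \tag{26}
$$

*The determinant.* Write $\det M^2$ as a Grassmann integral, average over $X$, and decouple the quartic term. This gives the standard duality

$$
\mathbb E_X\det M^2=\mathbb E_Z\det\big[(C^{-1}+\xi)\otimes1_4+iZ\big]^{N/2}.
$$

The blocks $Z_r$ are independent $4\times4$ self-dual Hermitian matrices with weight $e^{-N\operatorname{tr}Z_r^2/4\gamma}$. The square root is a Pfaffian, hence a polynomial.

Shift $Z_r\to Z_r+i(\xi_r+t_r)$, with $t$ real and $|t|\le\delta$, and put $C_t=(C^{-1}-t)^{-1}$. For Hermitian $Y$ we have $|\det(1+iY)|\le e^{\operatorname{tr}Y^2/2}$. Moreover,

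$$
\operatorname{tr}(C_tZC_tZ)\le\Big(\max_r\sum_{r'}(C_t)_{rr'}^2\Big)\sum_r\operatorname{tr}Z_r^2 .
$$

For small $\delta$, the bracket is uniformly below $1/\gamma$, because $\gamma I_2<1$. The remaining Gaussian integral is then bounded independently of $N$, so

$$
(\det C)^N(\mathbb E_X\det M^2)^{1/2}\le K\det(1-Ct)^Ne^{N|\xi+t|^2/2\gamma}.
$$

Multiply by the density of $\xi$, and use $\ln\det(1-Ct)\le-C_{00}\sum_rt_r$. With $\xi^*_r=\gamma C_{00}$, the product is at most

$$
KN^{|\Lambda|/2}\exp\Big\{\frac N\gamma\big[t\cdot(\xi-\xi^*)+\tfrac12|t|^2\big]\Big\}. \tag{27}
$$

Choose $t=-\delta(\xi-\xi^*)/|\xi-\xi^*|$. This shows that the region $|\xi-\xi^*|\ge\delta$ contributes exponentially little to (26).

*The lowest eigenvalue.* At $\xi=\xi^*$, a unit vector $v=(v_r)$ satisfies

$$
v\cdot Mv=v\cdot C^{-1}v+\gamma C_{00}+\sum_rv_r\cdot X_rv_r .
$$

By Sudakov–Fernique, the expected minimum does not increase if the last sum is replaced by $2\sqrt\gamma\sum_r|v_r|\,e_r\cdot v_r$. Here the $e_r$ are independent Gaussian vectors of covariance $1/N$. They are orthonormal up to $O(N^{-1/2})$.

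Let $C_\theta=(C^{-1}-\theta)^{-1}$ for a small scalar $\theta>0$, and set $a=(C_\theta)_{00}$. For orthonormal $e_r$, Cauchy–Schwarz gives $\sum_r(e_r\cdot v_r)^2\le a\,v\cdot C_\theta^{-1}v$. Hence

$$
2\sqrt\gamma\sum_r|v_r||e_r\cdot v_r|\le\gamma a+v\cdot C_\theta^{-1}v .
$$

Therefore $\mathbb E\lambda_{\min}\ge c_1-o(1)$, where

$$
c_1=\theta-\gamma(a-C_{00})=\theta(1-\gamma I_2)+O(\theta^2)>0 .
$$

Decreasing $\gamma$ only improves this bound.

Take $\delta\le c_1/4$. For $|\xi-\xi^*|\le\delta$, Gaussian concentration gives $\mathbb P_X(\lambda_{\min}<c_1/2)\le e^{-cN}$. Cauchy–Schwarz and (27) at $t=0$ now show that (26) is exponentially small.

### B.3 Analyticity in the coupling

By the mountain-pass theorem, a coercive function whose critical points are all nondegenerate minima has exactly one critical point.

The gap, the bounds of B.1 and the implicit function theorem continue this point holomorphically to a disc in $\alpha$. The radius is independent of $N$ and of the center. Choose a finite grid in $[0,1]$, containing both endpoints, with spacing less than half this radius. Uniqueness at the grid points makes neighboring continuations agree.

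Apply this at both $0$ and $w$, where $w^2=Nx$. We obtain an event $\mathcal E$ with $\mathbb P(\mathcal E^c)\le e^{-cN}$, and a fixed neighborhood $\mathcal O=\{\operatorname{dist}(\alpha,[0,1])<c\}$. On $\mathcal E$, the difference $\hat V(w)-\hat V(0)$ has a holomorphic continuation $\Delta(\alpha)$ to $\mathcal O$, bounded by $KN$. Its Taylor series at 0 is given by (3), and $\Delta(1)$ is the true difference.

### B.4 Expansion in $1/N$

Let $\psi$ map the unit disc conformally onto $\mathcal O$, with $\psi(0)=0$ and $\psi'(0)>0$. Then $\psi(\omega_1)=1$ for some $\omega_1\in(0,1)$. Write

$$
\Delta(\psi(\omega))=\sum_{j\ge1}\Delta_j\omega^j .
$$

By (3), $\Delta_j$ is a polynomial of degree at most $j$ in Gaussian variables, defined also outside $\mathcal E$. On $\mathcal E$, Cauchy's bound gives $|\Delta_j|\le KN$. Hypercontractivity gives

$$
\|\Delta_j1_{\mathcal E^c}\|_2\le3^{j/2}\,\mathbb P(\mathcal E^c)^{1/4}\|\Delta_j\|_2 .
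$$

So for large $N$ and $j\le cN$, we have $\|\Delta_j\|_2\le2KN$, and the part on $\mathcal E^c$ is exponentially small.

Fix a large integer $D$ and put $k_N=\lfloor\sqrt{N/D}\rfloor$. Using the $L^4$ bound of B.1 on $\mathcal E^c$, we get

$$
\tilde B(0)-\tilde B(x)=\frac{\overline{[\hat V(w)-\hat V(0)]^2}}{2N|\Lambda|}=\sum_{k\le k_N}\omega_1^kq_k+O(e^{-c\sqrt N}),\qquad
q_k=\frac1{2N|\Lambda|}\sum_{i+j=k}\overline{\Delta_i\Delta_j}. \tag{28}
$$

A graph of (4) with $v$ vertices has $\ell=v-1-\#\{\text{closed index loops}\}$. Hence $q_k$ is a polynomial in $\nu=1/N$ of degree less than $k$. By the bounds above, $h_k(\nu)=\nu q_k(\nu)$ obeys $|h_k(1/N)|\le Kk$ for all integers $N\ge Dk^2$.

On the interval $[0,1/(Dk^2)]$, Markov's polynomial inequality gives $\|h_k'\|_\infty\le2Dk^4\|h_k\|_\infty$. Every point of this interval lies within $1/(2D^2k^4)$ of one of the points $1/N$. Thus $\|h_k\|_\infty\le Kk+\|h_k\|_\infty/D$. Iterating Markov's inequality yields

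$$
\|h_k^{(j)}\|_\infty\le2Kk\,(2Dk^4)^j .
$$

For $k\le k_N$, Taylor's theorem now gives

$$
q_k=\sum_{\ell=0}^nq_{k\ell}N^{-\ell}+O(k^{4n+9}N^{-n-1}),\qquad q_{k\ell}=O(k^{4\ell+5}).
$$

These bounds are summable against $\omega_1^k$. So (28) has an asymptotic expansion with coefficients $\sum_kq_{k\ell}\omega_1^k$.

It remains to identify them. The series $\sum_kq_{k\ell}\omega^k$ converges for $|\omega|<1$. By Section 3, it is the Taylor series of the order-$\ell$ skeleton expression for $\tilde B(0)-\tilde B(x)$, at $\alpha=\psi(\omega)$. That expression is real analytic for $0\le\alpha\le1$, because $\chi\ge0$ and $4\alpha^2I_2B''(\chi)\le\gamma I_2<1$. The two functions therefore agree at $\omega_1$. ∎

## References

[1] D.S. Fisher, Phys. Rev. Lett. **56** (1986) 1964.

[2] L. Balents and D.S. Fisher, Phys. Rev. B **48** (1993) 5949.

[3] P. Le Doussal, K.J. Wiese and P. Chauve, Phys. Rev. E **69** (2004) 026112.

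[4] P. Le Doussal and K.J. Wiese, Phys. Rev. E **72** (2005) 035101, cond-mat/0501315.

[5] K.J. Wiese, C. Husemann and P. Le Doussal, Nucl. Phys. B **932** (2018) 540.

[6] P. Le Doussal, Europhys. Lett. **76** (2006) 457; *Exact results and open questions in first principle functional RG*, arXiv:0809.1192.

[7] K.J. Wiese, *Theory and experiments for disordered elastic manifolds, depinning, avalanches, and sandpiles*, arXiv:2102.01215.

[8] M. Mézard and G. Parisi, J. Phys. I (France) **1** (1991) 809.

[9] P. Le Doussal and K.J. Wiese, Phys. Rev. B **68** (2003) 174202.

[10] P. Le Doussal and K.J. Wiese, *Derivation of the functional renormalization group β-function at order 1/N for manifolds pinned by disorder*, Nucl. Phys. B **701** (2004) 409.

[11] G. Ben Arous, P. Bourgade and B. McKenna, *Landscape complexity beyond invariance and the elastic manifold*, arXiv:2105.05051.

[12] H. Xu and Q. Zeng, *Hessian spectrum at the global minimum and topology trivialization of locally isotropic Gaussian random fields*, arXiv:2210.15254.

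[13] G. Ben Arous and P. Kivimae, arXiv:2410.22601 and arXiv:2605.05631.

[14] K.B. Efetov and A.I. Larkin, Sov. Phys. JETP **45** (1977) 1236; P. Chauve and P. Le Doussal, cond-mat/0006057, Appendix D.

[15] E. Panzer and K. Yeats, *Feynman symmetries of the Martin and $c_2$ invariants of regular graphs*, arXiv:2304.05299.

[16] C.-F. Chen, J. Garza-Vargas, J.A. Tropp and R. van Handel, *A new approach to strong convergence*, arXiv:2405.16026.
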